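\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Large Condorcet cycle elections are Borda up to one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Condorcet cycle election, every ballot is a rotation of one fixed ranking of three candidates. Gendler \cite{blocs} studied the social welfare functions (SWFs) on this domain which are neutral, obey Maskin's MIIA condition, and are invariant under a transitive group of permutations of the voters. He proved that on a large electorate, a positively responsive SWF of this kind reverses a Borda lead of two or more points at most 4\% of the time, and he conjectured that it never does so.

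We prove this for all sufficiently large electorates, and we determine all of the SWFs in question without assuming positive responsiveness. When the number $n$ of voters is not a multiple of three, each is either the tie rule or is obtained from the positive or negative Borda rule by changing the result on an intersecting family of voting blocs, all of size the nearest integer to $n/3$. In particular, under the Pareto condition a lead of two points always wins outright, which is best possible. The proof combines an entropy argument with a variance inequality on the slice.
\end{abstract}

\section{Introduction}

We work in the setting of \cite{blocs}. There is a set $V$ of $n$ voters, and there are three candidates $c_1,c_2,c_3$, indexed modulo $3$. The only ballots allowed are $c_1c_2c_3$, $c_2c_3c_1$ and $c_3c_1c_2$. An election is therefore an ordered partition $V=V_1\sqcup V_2\sqcup V_3$, where $V_i$ is the bloc voting $c_{i+1}c_{i+2}c_i$. A SWF satisfying condition CC assigns to each such election a weak ordering of the candidates.

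A ballot gives $2$, $1$ and $0$ points to its first, second and third choices. The relative election between two candidates lists, voter by voter, the difference between their points. For $c_i$ and $c_{i+1}$ this difference is $-2$ on $V_i$ and $1$ elsewhere, so the Borda lead of $c_i$ over $c_{i+1}$ is $d(V_i)$, where
\[
d(X)=n-3|X|.
\]
We record a win, a tie and a loss as $1$, $0$ and $-1$.

Throughout, $b$ is the nearest integer to $n/3$, and $\alpha=2b/n=2/3+O(1/n)$. The slice $\binom Sk$ is the family of $k$-subsets of $S$. Two sets in a slice are \emph{adjacent} if they differ by exchanging one element, and a family is \emph{intersecting} if no two of its members are disjoint. We write $X+v$ and $X-v$ for adding and removing an element. Logarithms are natural. All asymptotic notation refers to $n\to\infty$ and is uniform in everything else.

\subsection{Summary of results}

Maskin \cite{maskin} characterised the Borda rule using a modified form, MIIA, of Arrow's independence condition; see also \cite{nonborda}. Gendler \cite{blocs} replaced anonymity by the weaker condition of transitive anonymity, and proved three results about neutral SWFs satisfying CC, MIIA and this condition. If $3\mid n$, they are all Borda rules. If $3\nmid n$ and $n\ge11$, an intersecting family of $b$-sets can be used to build one which sometimes reverses a lead of one point. Finally, if $n$ is large and the SWF is positively responsive, then a candidate with any given lead of at least two points wins or ties with probability at least $5/(3\sqrt3)-O(1/n)\approx0.96$. He conjectured that this probability is in fact $1$. We know of no later improvement of his bound.

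In section \ref{sec:conditions} we give the conditions and state our main result, Theorem \ref{thm:main}. It says that for large $n$ not divisible by three, intersecting families of $b$-sets are the only source of non-Borda SWFs. This raises the probability from $0.96$ to $1$, excludes ties for every rule but the tie rule, and removes the hypothesis of positive responsiveness.

The proof concerns partitions with parts of sizes $b$, $b$ and $n-2b$. We must show that all blocs of size $n-2b$ give the same result. The spectral method of \cite{blocs}, which follows Kalai \cite{kalai}, shows that exceptions are rare, but it cannot detect a very small family of them. In section \ref{sec:entropy} we use entropy to show that a non-empty family of exceptions is not exponentially small. In section \ref{sec:typical} we deduce that there is a single set of $2b$ voters which looks random to the symmetry group and whose halves give both results often. In section \ref{sec:variance} we compare this set with a random translate of itself, reach a contradiction, and complete the classification.

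We do not prove the conjecture of \cite[section 5]{blocs} in its full generality. As formulated there, it has no lower bound on $n$, and it assumes only a consequence of transitive anonymity called egalitarianism. Our theorem, like the 96\% result for SWFs, needs transitive anonymity and large $n$. Section \ref{sec:small} gives a weaker result which holds for every $n$.

\section{Conditions on SWFs}\label{sec:conditions}

The following conditions are taken from \cite{maskin,nonborda,blocs}.

\begin{defn}
A SWF satisfies
\begin{itemize}
\item \emph{MIIA} if the result between two candidates depends only on their relative election;
\item \emph{neutrality} (N) if relabelling the candidates, in a way which preserves the allowed ballots, relabels the result in the same way;
\item \emph{transitive anonymity} (TA) if the result is invariant under some group $G\le\Sym(V)$ which is transitive on $V$;
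\item \emph{Pareto} (P) if a candidate whom every voter prefers to another beats that other;
\item \emph{positive responsiveness} (PR) if the result between two candidates is a non-decreasing function of their relative election.
\end{itemize}
\end{defn}

\begin{defn}[Consistent function]
A function $g:\mathcal P(V)\to\{1,0,-1\}$ is consistent if, for every partition $V=V_1\sqcup V_2\sqcup V_3$, the values $g(V_1),g(V_2),g(V_3)$ either are all $0$ or include both $1$ and $-1$.
\end{defn}

As shown in \cite[section 2]{blocs}, the SWFs satisfying CC, MIIA and N correspond exactly to the consistent functions. Indeed, MIIA says that the result of $c_i$ against $c_{i+1}$ is some function $g_i(V_i)$, neutrality says that $g_1=g_2=g_3$, and consistency says that the three results come from a weak ordering. Under this correspondence TA means that $g$ is $G$-invariant, P means that $g(\emptyset)=1$, and PR means that $g$ is non-increasing.

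\subsection{Borda rules}

The positive Borda rule, the negative Borda rule and the tie rule correspond to $g=\sgn d$, $g=-\sgn d$ and $g\equiv0$. When $3\mid n$ there are no other consistent functions with transitive symmetry \cite[section 4]{blocs}. Our main theorem covers the other two residues.

\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$ with $3\nmid n$, and let $G$ be transitive on $V$. A $G$-invariant function $g:\mathcal P(V)\to\{1,0,-1\}$ is consistent if and only if either $g\equiv0$ or, for some $\kappa\in\{\pm1\}$,
\[
\cA=\{X\subset V: g(X)\ne\kappa\sgn d(X)\}
\]
is an intersecting family of $b$-sets (possibly empty).
\end{thm}

The constant $n_0$ is effective but large, and we make no attempt to optimise it. Most of the proof takes place on two slices.

\begin{defn}[Compatible pair]
Functions $h:\binom Vb\to\{\pm1\}$ and $f:\binom V{2b}\to\{\pm1\}$ are compatible if $f(B\cup B')\in\{h(B),h(B')\}$ for all disjoint $b$-sets $B$ and $B'$.
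\end{defn}

\begin{thm}\label{thm:slice}
Let $n$ be sufficiently large and let $G$ be transitive on $V$. If $h$ and $f$ are compatible and $G$-invariant, then $f$ is constant.
\end{thm}

From here until the end of section \ref{sec:variance}, $n$ is assumed to be sufficiently large.

\section{Exceptional blocs cannot be exponentially rare}\label{sec:entropy}

This section uses only a weak form of symmetry.

\begin{thm}\label{thm:large}
Let $h$ and $f$ be compatible. Suppose that $\cU=f^{-1}(1)$ is non-empty and that every voter lies in the same number of its members. Then
\[
|\cU|\ge e^{-O(n^{2/3})}\binom n{2b}.
\]
\end{thm}

The \emph{crossover} of $U,U'\in\cU$ is the random set
\[
X=(U\cap R)\cup(U'\setminus R),
\]
where $R$ is a uniformly random subset of $V$. We will show that $X$ lands in or next to $\cU$ reasonably often, whereas if $\cU$ were small then $X$ would have too much entropy to do so. Entropy growth under crossover is studied by Caputo and Sinclair \cite{CS}, and our way of revealing two independent samples one voter at a time is in the spirit of Gilmer \cite{gilmer}.

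Let $\cU^+$ consist of the members of $\cU$ and the sets adjacent to them, so that $|\cU^+|\le n^2|\cU|$. Call a pair $U,U'\in\cU$ \emph{blocked} if their crossover satisfies $\PP(X\in\cU^+)<n^{-8}$. This relation is symmetric.

\begin{lem}\label{lem:blocked}
If $U,U'$ are blocked, then there is a voter $v$ such that no member of $\cU$ omitting $v$ forms a blocked pair with either $U$ or $U'$.
\end{lem}

\begin{proof}
For $U\in\cU$, compatibility shows that $h=1$ on at least one of any two complementary halves of $U$. So we can fix a function $o_U:\binom Ub\to\{\pm1\}$ such that $o_U(U\setminus B)=-o_U(B)$, and such that $o_U(B)=1$ implies $h(B)=1$. For $v\in U$ put
\[
D_U(v)=\E\bigl[o_U(B)\mathbf 1_{v\in B}\bigr],
\]
with $B$ uniform in $\binom Ub$. Then $\sum_{v\in U}D_U(v)=0$. We claim that every blocked pair satisfies
\begin{align}
|D_U(v)-D_{U'}(v)|&\le4n^{-3}&&\text{for }v\in U\cap U',\label{eq:shared}\\
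D_U(v)&\le-1/(7n^2)&&\text{for }v\in U\setminus U'.\label{eq:private}
\end{align}
This implies the lemma. Choose $v\in U$ with $D_U(v)\ge0$. Then $v\in U'$ by \eqref{eq:private}, and $D_{U'}(v)>-1/(7n^2)$ by \eqref{eq:shared}. By \eqref{eq:private} again, any set forming a blocked pair with $U$ or $U'$ contains $v$.

To prove the claim, let $Z=U\cap U'$, $j=|U\setminus Z|$ and $\varepsilon=n^{-3}$. Choose $B\in\binom Ub$ uniformly, and independently choose a uniform bijection $\beta:U\to U'$ fixing $Z$ pointwise. The set $B'=\beta(U\setminus B)$ is disjoint from $B$.

The pair $(B,B')$ has $\binom{2b-j}{b-i}\binom ji^2$ possible values with $|B\setminus Z|=i$, each of probability $\binom{2b}b^{-1}\binom ji^{-1}$. The pair $(U\cap R,U'\setminus R)$ takes each of these values with probability $2^{-2b-j}$. The density of the first law with respect to the second therefore has second moment
\[
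\sum_{i=0}^j\binom{2b-j}{b-i}2^{2b+j}\binom{2b}b^{-2}\le2^{4b}\binom{2b}b^{-2}\le n^2.
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:rare}
\PP(B\cup B'\in\cU^+)\le n\,\PP(X\in\cU^+)^{1/2}\le\varepsilon.
\end{equation}
If $o_U(B)=o_{U'}(B')=1$ then $B\cup B'\in\cU$. Replacing $B$ by $U\setminus B$ negates both values, so
\begin{equation}\label{eq:agree}
\PP\bigl(o_U(B)\ne o_{U'}(\beta B)\bigr)=\PP\bigl(o_U(B)=o_{U'}(B')\bigr)\le2\varepsilon.
\end{equation}
Since $\beta B$ is uniform in $\binom{U'}b$ and agrees with $B$ on $Z$, this gives \eqref{eq:shared}.

Now fix $v_0\in U\setminus Z$. For $v\in U-v_0$ let $\tau_v$ be the transposition of $v$ and $v_0$, and put
\[
\rho_v^{\pm}=\PP\bigl(v\in B,\ v_0\notin B,\ o_U(B)=\pm1,\ o_U(\tau_vB)=\mp1\bigr).
\]
We check that $\rho_v^-\le4\varepsilon$. If $v\notin Z$, then $(\tau_vB,\beta)$ and $(B,\beta\tau_v)$ both have the law of $(B,\beta)$. So by \eqref{eq:agree}, $o_U(\tau_vB)=o_{U'}(\beta\tau_vB)=o_U(B)$ except with probability at most $4\varepsilon$. If $v\in Z$, then on the event defining $\rho_v^-$ the set $\tau_vB=B-v+v_0$ is disjoint from $B'$. On this event either $o_{U'}(B')=o_U(B)$, or else $\tau_vB\cup B'\in\cU$ and so $B\cup B'\in\cU^+$. Hence $\rho_v^-\le3\varepsilon$ by \eqref{eq:rare} and \eqref{eq:agree}.

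As $\PP(o_U(B)\ne o_U(\tau_vB))=2(\rho_v^++\rho_v^-)$, we obtain
\begin{equation}\label{eq:degrees}
D_U(v)-D_U(v_0)=2(\rho_v^+-\rho_v^-)\ge\PP\bigl(o_U(B)\ne o_U(\tau_vB)\bigr)-16\varepsilon.
\end{equation}
Every permutation of $U$ is a product of at most $3n$ of the $\tau_v$, and a uniformly random permutation changes $o_U(B)$ with probability $1/2$. So the probability in \eqref{eq:degrees} is at least $1/(6n)$ for some $v$. Summing \eqref{eq:degrees} over $v$ gives $-2bD_U(v_0)\ge1/(6n)-16n^{-2}$, which implies \eqref{eq:private}.
\end{proof}

We also need two standard estimates. Let $H(p)=-p\log p-(1-p)\log(1-p)$, put $t=n^{2/3}$, and identify $V$ with $\{1,\dots,n\}$.

\begin{lem}\label{lem:information}
Let $Y\subset V$ be a random set and $(\mathcal F_i)$ a filtration with $\{i\in Y\}\in\mathcal F_i$. Put $y_i=\PP(i\in Y\mid\mathcal F_{i-1})$. Let $\ell_i$ be $-\log y_i$ if $i\in Y$ and $-\log(1-y_i)$ otherwise, and let $J_Y=\sum_i\ell_i$. Then
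\[
\PP\Bigl(\bigl|J_Y-\textstyle\sum_iH(y_i)\bigr|>t\Bigr)\le e^{-\Omega(n^{1/3})},
\]
and $\PP(Y\in\mathcal Y,\ J_Y\ge s)\le|\mathcal Y|e^{-s}$ for every family $\mathcal Y$ and real $s$.
\end{lem}

\begin{proof}
Given $\mathcal F_{i-1}$, the variable $\ell_i$ is non-negative with mean $H(y_i)$, and $e^{\ell_i}$ has mean at most $2$. By Taylor's theorem there is an absolute constant $K$ such that $\E[e^{\lambda(\ell_i-H(y_i))}\mid\mathcal F_{i-1}]\le e^{K\lambda^2}$ for $|\lambda|\le1/2$. Markov's inequality with $\lambda=\pm t/(2Kn)$ gives the first bound.

For a fixed set $Y_0$, each factor $e^{\ell_i}\mathbf 1_{i\notin Y\triangle Y_0}$ has conditional mean at most $1$. Hence $\E[e^{J_Y}\mathbf 1_{Y=Y_0}]\le1$. Summing over $Y_0\in\mathcal Y$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $U,U'$ be independent uniform members of $\cU$, and let $X$ be their crossover. Let $\mathcal F_i$ record the restrictions of $U$, $U'$ and $R$ to $\{1,\dots,i\}$. Write $p_i(U)$ for the probability that $i\in U$ given $U\cap\{1,\dots,i-1\}$, and put
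\[
\Delta(U,U')=\sum_i\bigl(p_i(U)-p_i(U')\bigr)^2\le n.
\]
We apply Lemma \ref{lem:information} to $U$, $U'$ and $X$. Their conditional probabilities are $p_i(U)$, $p_i(U')$ and $q_i=(p_i(U)+p_i(U'))/2$, and we have $J_U=J_{U'}=\log|\cU|$. So outside an event of probability $e^{-\Omega(n^{1/3})}$, both $\sum_iH(p_i(U))$ and $\sum_iH(p_i(U'))$ are at least $\log|\cU|-t$, and
\[
X\in\cU^+\quad\Longrightarrow\quad\sum_iH(q_i)\le J_X+t\le\log|\cU|+2t.
\]
Since $H''\le-4$, we also have
\[
\sum_iH(q_i)\ge\frac12\sum_i\bigl(H(p_i(U))+H(p_i(U'))\bigr)+\frac12\Delta(U,U').
\]
Therefore $\PP(X\in\cU^+,\ \Delta>6t)\le e^{-\Omega(n^{1/3})}$. It follows that the probability that $U,U'$ are not blocked and $\Delta>6t$ is at most $n^8e^{-\Omega(n^{1/3})}$. If $\Delta^*$ denotes the function equal to $0$ on blocked pairs and to $\Delta$ on the rest, then $\E\Delta^*=O(t)$.

For a blocked pair, take the voter $v$ from Lemma \ref{lem:blocked}. A further uniform $U''\in\cU$ omits $v$ with probability $1-\alpha\ge1/4$, and whenever it does,
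\[
\Delta(U,U')\le2\Delta^*(U,U'')+2\Delta^*(U',U'').
\]
Averaging gives $\E\Delta\le17\,\E\Delta^*=O(t)$.

Each $p_i(U)$ has mean $\alpha$, so $\sum_i\E(p_i(U)-\alpha)^2=\frac12\E\Delta=O(t)$. The inequality $\log x\le x-1$ gives
\[
H(p)\ge H(\alpha)+H'(\alpha)(p-\alpha)-\frac{(p-\alpha)^2}{\alpha(1-\alpha)}.
\]
Hence $\log|\cU|=\sum_i\E H(p_i(U))\ge nH(\alpha)-O(t)\ge\log\binom n{2b}-O(t)$.
\end{proof}

\section{A typical set whose halves give both results}\label{sec:typical}

Let $h$ and $f$ be compatible and invariant under a transitive group $G$, and let $\sigma$ denote a uniformly random element of $G$. For a $2b$-set $U$, let $\psi(U)$ be the mean of $h$ over $\binom Ub$. Compatibility gives
\begin{equation}\label{eq:halves}
h(B)+h(U\setminus B)\in\{0,2f(U)\}\qquad\text{for all }B\in\tbinom Ub,
\end{equation}
so $f(U)\psi(U)\ge0$.

\begin{defn}[Typical]
Put $\eta=n^{-1/8}$. A $2b$-set $U$ is typical if, for all disjoint $S,S'\subset V$ with $|S|+|S'|\le4$,
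\begin{equation}\label{eq:typical}
\Bigl|\PP\bigl(S\subset\sigma U,\ S'\cap\sigma U=\emptyset\bigr)-(2/3)^{|S|}(1/3)^{|S'|}\Bigr|\le\eta.
\end{equation}
\end{defn}

\begin{thm}\label{thm:balanced}
If $f$ is not constant, then there is a typical set $U$ with $|\psi(U)|\le1/3+o(1)$.
\end{thm}

\begin{proof}
We first count the sets which are not typical. McDiarmid's inequality \cite{mcd} says that a function of $n$ independent variables, each of which can change its value by at most $c$, deviates from its mean by $s$ or more with probability at most $2e^{-2s^2/(nc^2)}$.

Put each voter in $U$ independently with probability $\alpha$. As a function of $U$, the probability in \eqref{eq:typical} has mean $\alpha^{|S|}(1-\alpha)^{|S'|}$. By transitivity, one voter $v$ changes it by at most $\PP(\sigma v\in S\cup S')\le4/n$. So \eqref{eq:typical} fails with probability $e^{-\Omega(n^{3/4})}$. There are $O(n^4)$ choices of $(S,S')$, and $|U|=2b$ with probability at least $1/(n+1)$. Hence the proportion of $2b$-sets which are not typical, or are adjacent to a set which is not, is at most $e^{-\Omega(n^{3/4})}$.

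Next we count the \emph{boundary} sets, meaning those adjacent to a set with the opposite value of $f$. By Theorem \ref{thm:large}, applied to $(h,f)$ and to $(-h,-f)$, two independent uniform $2b$-sets have different values of $f$ with probability at least $e^{-O(n^{2/3})}$. We can produce such a pair by applying an independent uniform permutation to a uniform $2b$-set, in $n$ steps each of which is a transposition or the identity. Every intermediate set is uniform. So the proportion of boundary sets is at least $e^{-O(n^{2/3})}/n$.

Comparing these counts, some boundary set is typical and has only typical neighbours. Let $M$ be its union with a neighbour of the opposite value. Then $|M|=2b+1$, every set $M-v$ with $v\in M$ is typical, and there are $v_+,v_-\in M$ with
\[
\psi(M-v_+)\ge0\ge\psi(M-v_-).
\]
Let $B$ be uniform in $\binom Mb$, let $\mu=\E h(B)$, and let $\theta=(b+1)/(2b+1)\ge1/2$ be the probability that $B$ omits a given element of $M$.

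If $\mu<-1/3$, then
\[
\mu\ge\theta\psi(M-v_+)-(1-\theta)\ge\tfrac12\bigl(\psi(M-v_+)-1\bigr),
\]
so $0\le\psi(M-v_+)<1/3$ and we take $U=M-v_+$. Symmetrically, if $\mu>1/3$ we take $U=M-v_-$.

Finally suppose that $|\mu|\le1/3$, and put
\[
a_v=\Cov\bigl(h(B),\mathbf 1_{v\notin B}\bigr)=\theta\bigl(\psi(M-v)-\mu\bigr).
\]
The covariance matrix of the indicators $\mathbf 1_{v\notin B}$ has norm $\theta(1-\theta)(2b+1)/(2b)\le1$. So $\sum_va_v^2=\Cov(h(B),\sum_va_v\mathbf 1_{v\notin B})\le(\sum_va_v^2)^{1/2}$, which gives $\sum_va_v^2\le1$. Thus $\psi(M-v)=\mu+O(n^{-1/2})$ for some $v$, and we take $U=M-v$.
\end{proof}

\section{SWFs on large electorates are Borda up to one point}\label{sec:variance}

We keep the notation of section \ref{sec:typical}, and show that the set found there cannot exist.

\begin{thm}\label{thm:biased}
Every typical set $U$ satisfies
\[
\frac43-\frac49|\psi(U)|-\frac89\psi(U)^2\le1+o(1).
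\]
\end{thm}

When $|\psi(U)|\le1/3+o(1)$ the left hand side is at least $88/81-o(1)$. So Theorems \ref{thm:balanced} and \ref{thm:biased} together prove Theorem \ref{thm:slice}.

We use the following standard facts about a slice $\binom Sk$ with the uniform probability measure; see \cite{filmus}. Let $x_v(B)$ be $1$ if $v\in B$ and $-1$ otherwise. The real functions on the slice form an orthogonal sum of $\Sym(S)$-invariant spaces $E_r$, for $0\le r\le\min(k,|S|-k)$. The space $E_r$ is spanned by the products of $r$ differences $x_v-x_{v'}$ involving $2r$ distinct elements. If $\tau_e$ denotes the action on functions of transposing a pair $e$, then
\[
\Lambda_S=\sum_{e\in\binom S2}(I-\tau_e)
\]
acts on $E_r$ as multiplication by $r(|S|+1-r)$.

Fix a typical set $U$ and put $m=2b$. We work on the slice $\binom Ub$. Let $u$ be the restriction of $h$ to this slice, and let $u_r$ be its component in $E_r$. Put
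\[
U'=\sigma U,\qquad Z=U\cap U',\qquad Y=U\setminus U'.
\]
For each $\sigma$ choose a bijection $\beta:U\to U'$ fixing $Z$ pointwise, and define $u'(B)=h(\beta(U\setminus B))$. Let $\Pi_Z$ and $\Pi_Y$ be the operators which average over $\Sym(Z)$ and $\Sym(Y)$. They are commuting orthogonal projections which preserve every $E_r$. So the same is true of
\[
\Theta=(I-\Pi_Z)\Pi_Y\qquad\text{and}\qquad\Xi=(I-\Pi_Z)(I-\Pi_Y).
\]
In the next three lemmas, expectations are over $\sigma$.

\begin{lem}\label{lem:variance}
$\E\|\Theta(u+u')\|^2+2\,\E\|\Xi u\|^2\le1$.
\end{lem}

\begin{proof}
The sets $B$ and $\beta(U\setminus B)$ are disjoint. Their union is $Z\cup(B\cap Y)\cup\beta(Y\setminus B)$, which is constant as $B$ ranges over an orbit of $\Sym(Z)$. By \eqref{eq:halves}, the values of $u+u'$ on such an orbit lie in $\{0,2\}$ or in $\{0,-2\}$, so their variance is at most $1$. Thus $\|(I-\Pi_Z)(u+u')\|^2\le1$.

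The same holds with $\beta\pi$ in place of $\beta$, for any $\pi\in\Sym(Y)$. Since $I-\Pi_Z=\Theta+\Xi$, this reads
\[
\|\Theta(u+u')\|^2+\|\Xi u+(\Xi u')\circ\pi\|^2\le1.
\]
Averaging over $\pi$ removes the cross term in the second norm, because $\Pi_Y\Xi=0$. Hence
\[
\|\Theta(u+u')\|^2+\|\Xi u\|^2+\|\Xi u'\|^2\le1.
\]
Write $\xi(U,U')$ for $\|\Xi u\|^2$. Complementation commutes with permutations, so $\|\Xi u'\|^2=\xi(U',U)$. This equals $\xi(U,\sigma^{-1}U)$ by the invariance of $h$. As $\sigma^{-1}$ is also uniform, $\E\|\Xi u'\|^2=\E\|\Xi u\|^2$.
\end{proof}

The first term in Lemma \ref{lem:variance} detects the linear part of $u$. The reason is that transitivity makes the linear parts of $h$ on $U$ and on $U'$ uncorrelated on average.

\begin{lem}\label{lem:linear}
$\E\|\Theta(u+u')\|^2\ge(4/3-o(1))\|u_1\|^2$.
\end{lem}

\begin{proof}
Write $u_1=\sum_{v\in U}w_vx_v$ with $\sum_vw_v=0$, so that $\|u_1\|^2=\frac m{m-1}|w|^2$, where $|w|^2=\sum_vw_v^2$. Extend $w$ by zero to $V$, and put $w'_v=w_{\sigma^{-1}v}$. By invariance, the component of $u'$ in $E_1$ is $-\sum_{v\in U}w'_{\beta v}x_v$. On $E_1$, the operator $\Theta$ deletes the coefficients on $Y$ and subtracts from the coefficients on $Z$ their mean. Keeping only the component in $E_1$, we get
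\begin{equation}\label{eq:linear}
\|\Theta(u+u')\|^2\ge\frac m{m-1}\left[\sum_{v\in Z}(w_v-w'_v)^2-\frac1{|Z|}\Bigl(\sum_{v\in Z}(w_v-w'_v)\Bigr)^2\right].
\end{equation}
By transitivity, $\sum_Zw_v^2$ and $\sum_Z(w'_v)^2$ both have mean $\alpha|w|^2$. Also $\E w'_v=0$ for every $v$, so $\sum_Zw_vw'_v=\sum_Vw_vw'_v$ has mean $0$. The first sum in \eqref{eq:linear} therefore has mean $2\alpha|w|^2$.

Since $\sum_vw_v=0$ and $U$ is typical,
\[
\E\Bigl(\sum_{v\in Z}w_v\Bigr)^2=\sum_{v,v'\in U}w_vw_{v'}\Bigl(\PP(v,v'\in U')-\frac49\Bigr)\le(1+\eta m)|w|^2.
\]
The sum of $w'$ over $Z$ is the sum of $w$ over $U\cap\sigma^{-1}U$, so it obeys the same bound. As $|Z|\ge4b-n\ge n/4$, the subtracted term in \eqref{eq:linear} has mean $o(1)|w|^2$.
\end{proof}

The second term in Lemma \ref{lem:variance} detects all higher degrees.

\begin{lem}\label{lem:higher}
$\E\|\Xi u_2\|^2\ge(4/9-o(1))\|u_2\|^2$, and $\E\|\Xi u_r\|^2\ge(2/3-o(1))\|u_r\|^2$ uniformly for $3\le r\le b$.
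\end{lem}

\begin{proof}
We compare $\Xi$ with $\Lambda_Z\Lambda_Y$. We begin with the identity
\begin{equation}\label{eq:central}
\sum_{e\cap e'=\emptyset}(I-\tau_{e'})(I-\tau_e)=(\Lambda_U-mI)\Lambda_U,
\end{equation}
where the sum is over ordered pairs of disjoint $2$-subsets of $U$. To see it, suppose that $e=\{v,v'\}$ and $\tau_e\chi=-\chi$. For any third element $v''$, two of $x_v,x_{v'},x_{v''}$ are equal at each point, and checking the cases gives $\tau_{\{v,v''\}}\chi+\tau_{\{v',v''\}}\chi=\chi$. Hence $\Lambda_U\chi=\Lambda_{U\setminus e}\chi+(m-2)\chi+2\chi$. So $\Lambda_{U\setminus e}(I-\tau_e)=(\Lambda_U-mI)(I-\tau_e)$, and summing over $e$ proves \eqref{eq:central}. The eigenvalue of \eqref{eq:central} on $E_r$ is $r(r-1)(m+1-r)(m-r)$.

Put $z=|Z|$ and $y=|Y|$. We have $\E z=\alpha m$, and $\Var z=O(\eta m^2)$ because $U$ is typical. By Chebyshev's inequality, the event $\mathcal E$ that $|z-\alpha m|\le\eta^{1/4}m$ has probability $1-o(1)$. So for any disjoint pairs $e,e'\subset U$, \eqref{eq:typical} gives
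\[
\PP(\mathcal E,\ e\subset Z,\ e'\subset Y)\ge4/81-o(1).
\]
Each summand in \eqref{eq:central} is positive semidefinite, being a product of commuting positive semidefinite operators. Therefore
\begin{equation}\label{eq:lower}
\E\bigl[\mathbf 1_{\mathcal E}\langle u_r,\Lambda_Z\Lambda_Yu_r\rangle\bigr]\ge\Bigl(\frac4{81}-o(1)\Bigr)r(r-1)(m+1-r)(m-r)\|u_r\|^2.
\end{equation}

Next we bound the eigenvalues of $\Lambda_Z\Lambda_Y$ on $E_r$. Every function in $E_r$ is a combination of multilinear monomials with $k$ variables from $Z$ and $k'$ from $Y$, where $k+k'\le r$. For given $k$ and $k'$, the span of these monomials is an image of $\mathbb R^{\binom Zk}\otimes\mathbb R^{\binom Y{k'}}$ under a map which commutes with $\Sym(Z)\times\Sym(Y)$. So each eigenvalue has the form
\[
i(z+1-i)\,j(y+1-j)=(z+1)(y+1)\Bigl(i-\frac{i^2}{z+1}\Bigr)\Bigl(j-\frac{j^2}{y+1}\Bigr),
\]
with $0\le i\le z$, $0\le j\le y$ and $i+j\le r$. The last two factors are non-negative. By Cauchy--Schwarz and $r\le m/2$, their sum is at most
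\[
i+j-\frac{(i+j)^2}{m+2}\le r-\frac{r^2}{m+2}.
\]
Their product is also at most $ij$. Hence it is at most $\gamma_r$, where
\[
\gamma_3=2,\qquad\gamma_r=\frac{r^2}4\Bigl(1-\frac r{m+2}\Bigr)^2\quad\text{for }r\ne3.
\]
Since $\Lambda_Z\Pi_Z=\Lambda_Y\Pi_Y=0$, we have $\Lambda_Z\Lambda_Y=\Xi\Lambda_Z\Lambda_Y\Xi$. On $\mathcal E$ we have $(z+1)(y+1)=(2/9+o(1))m^2$, and so
\[
\langle u_r,\Lambda_Z\Lambda_Yu_r\rangle\le(2/9+o(1))\,m^2\gamma_r\|\Xi u_r\|^2.
\]
We combine this with \eqref{eq:lower}. For $r=3$ it gives $\E\|\Xi u_3\|^2\ge(2/3-o(1))\|u_3\|^2$. For every other $r$ with $2\le r\le m/2$ it gives, uniformly,
\[
\E\|\Xi u_r\|^2\ge\Bigl(\frac89\Bigl(1-\frac1r\Bigr)-o(1)\Bigr)\|u_r\|^2.
\]
The constant here is $4/9$ for $r=2$ and at least $2/3$ for $r\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:biased}]
Write $\psi=\psi(U)$. We have $\sum_{r\ge1}\|u_r\|^2=1-\psi^2$ and $\|\Xi u\|^2=\sum_r\|\Xi u_r\|^2$. So the three lemmas give
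\[
\frac43(1-\psi^2)-\frac49\|u_2\|^2\le1+o(1).
\]
Complementation in $U$ negates every $x_v$, so it acts on $E_r$ as $(-1)^r$. Thus $\sum_{r\text{ even}}u_r$ is the function $(u(B)+u(U\setminus B))/2$. By \eqref{eq:halves} this takes values in $\{0,f(U)\}$, and its mean is $\psi$, so its squared norm is $|\psi|$. Hence $\|u_2\|^2\le|\psi|-\psi^2$, and the theorem follows.
\end{proof}

\subsection{From two slices to the cube}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\delta=n-3b\in\{\pm1\}$. In any partition, the three leads $d(V_i)$ are non-zero integers with sum $0$, so both signs occur among them.

Suppose first that $\cA$ is an intersecting family of $b$-sets. At most one part of a partition lies in $\cA$. If none does, then $g$ takes both signs on the parts. If $V_1\in\cA$, then $d(V_2)$ and $d(V_3)$ are non-zero integers with sum $-\delta$, so they have opposite signs, and so do $g(V_2)$ and $g(V_3)$. Hence $g$ is consistent, as is the zero function.

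Conversely, let $g$ be consistent and $G$-invariant. Say that $X$ has \emph{level} $j$ if $|X|=b-\delta j$, so that $d(X)=\delta(1+3j)$. The levels of the parts of a partition sum to $-1$. The $b$-sets have level $0$, and the complements of the $2b$-sets have level $-1$.

Fix $\omega\in\{\pm1\}$. Define $h(B)=g(B)$ and $f(U)=-g(V\setminus U)$, replacing any value $0$ by $\omega$. These functions are compatible. Indeed, let $B,B'$ be disjoint and let $A=V\setminus(B\cup B')$. If $h(B)=h(B')=-\omega$, then $g(B)=g(B')=-\omega$, so $g(A)=\omega$. If $h(B)=h(B')=\omega$, then $g(B),g(B')\in\{0,\omega\}$, so $g(A)\in\{0,-\omega\}$. In both cases $f(B\cup B')=h(B)$. By Theorem \ref{thm:slice}, $f$ is constant for each choice of $\omega$. So $g$ is constant on level $-1$; call its value there $-s$.

We now treat the levels in the order $-1,0,1,-2,2,-3,\dots$. Given a set of level $j$, split its complement into two parts as evenly as possible. If $j\ge1$, both parts have earlier, negative levels. If $j\le-3$, both have earlier, positive levels. If $j=-2$, their levels are $0$ and $1$.

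Suppose that $s=0$. Then $g(B)=-g(B')$ for disjoint $b$-sets. Since $n\ge2b+1$, every $b$-set lies on an odd cycle of the disjointness graph, so $g$ vanishes on level $0$. By induction in the order above, $g\equiv0$.

Suppose instead that $s=\pm1$, and let $\cA_0$ be the family of $b$-sets with $g\ne s$. Two disjoint $b$-sets leave a third part with value $-s$, so one of them has value $s$. Thus $\cA_0$ is intersecting. We claim that $g=s$ on all positive levels and $g=-s$ on all negative levels. Every step of the induction follows at once from consistency, except for level $-2$.

So let $X$ have level $-2$, and suppose that $g(X)\ne-s$. Its complement $Q$ has size $2b-\delta$. For any $b$-set $B\subset Q$, the set $Q\setminus B$ has level $1$ and value $s$, which forces $g(B)=-s$. Hence $\binom Qb\subset\cA_0$. If $\delta=-1$, this already gives two disjoint members of $\cA_0$. If $\delta=1$, use transitivity to find a translate $Q'\ne Q$, and choose a $b$-set $B\subset Q$ with an element outside $Q'$. Then $|Q'\setminus B|\ge b$ and $\binom{Q'}b\subset\cA_0$, so again $\cA_0$ has two disjoint members. This contradiction proves the claim.

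The theorem now holds with $\kappa=s\delta$ and $\cA=\cA_0$.
\end{proof}

\begin{cor}\label{cor:swf}
Let $n\ge n_0$, and let $F$ be a SWF other than the tie rule which satisfies CC, MIIA, N, TA and at least one of P and PR. Then in every election, a candidate who leads another by at least two Borda points beats that candidate. Among the relative elections with a lead of one point, the proportion in which the leader fails to win is $O(n^{-c})$, for an absolute constant $c>0$.
\end{cor}

\begin{proof}
If $3\mid n$ then $F$ is the positive Borda rule by \cite[section 4]{blocs}. Otherwise Theorem \ref{thm:main} applies, and either of P and PR forces $\kappa=1$. The first statement follows because $|d|=1$ on $\cA$. For the second, Ellis, Kalai and Narayanan \cite{EKN} proved that for $k\le n/2$, an intersecting family of $k$-sets with a transitive symmetry group has size at most $2\exp(-c'(n-2k)(\log n)/n)\binom nk$, where $c'>0$ is absolute. We apply this to $\cA$.
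\end{proof}

\begin{rem}
The examples in \cite[section 3]{blocs} show that a lead of one point need not win, so the corollary is sharp. Dictatorships show that TA cannot be omitted. Nor can N: for odd $n$, take $g_1(X)=g_2(X)=\sgn(n-2|X|)$, and let $g_3$ be $1$ on $\emptyset$ and $-1$ elsewhere. The resulting SWF satisfies all of the other conditions.
\end{rem}

\section{Small electorates}\label{sec:small}

One consequence of Theorem \ref{thm:main} has a direct proof which needs no assumption on $n$.

\begin{thm}\label{thm:monotone}
For every $n$, a SWF satisfying CC, MIIA, N, TA and P also satisfies PR.
\end{thm}

\begin{proof}
By \cite[section 4]{blocs} we may assume that $3\nmid n$. Replacing the zeros of $g$ by $\sgn d$, or by $-\sgn d$, gives two consistent invariant functions whose average is $g$. So we may also assume that $g$ has no zeros.

Call $X$ \emph{losing} if $g(X)=-1$; thus $V$ is losing and $\emptyset$ is not. For a set $Y$ with no losing subset, let $K(Y)$ be the set of $v\notin Y$ such that $Y+v$ has a losing subset. Choose such a $Y$ with $K(Y)\ne\emptyset$ and with $|Y\cup K(Y)|$ as small as possible, and take $v\in K(Y)$.

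Suppose that PR fails. By transitivity there is a set $X$ omitting $v$ with $g(X)=-1$ and $g(X+v)=1$. Put $Q=V\setminus(X+v)$. If $S\subset Q$ is not losing, then consistency shows that $Q\setminus S$ is losing, and then that $S+v$ is not. In particular $Q\setminus Y$ is losing. Let $A$ be a minimal losing subset of it, and let $Y'=A-a$ for any $a\in A$. Then $Y'$ has no losing subset, $a\in K(Y')$ and $v\notin K(Y')$.

Let $v'\in K(Y')\setminus Y$. There are losing sets $S+v$ and $S'+v'$ with $S\subset Y$ and $S'\subset Y'$. They are disjoint, so the complement of their union is not losing. Hence one of $S+v'$ and $S'+v$ is losing. The second is not, so $v'\in K(Y)$.

As $a$ was arbitrary, this shows that $A\subset K(Y)$. Therefore $Y'\cup K(Y')\subset(Y\cup K(Y))-v$, contradicting the choice of $Y$.
\end{proof}

Two parts of the conjecture in \cite{blocs} remain open: the case $n<n_0$, and the case where $g$ is only egalitarian on the two slices nearest to $n/3$, meaning that on each of them every voter lies in equally many sets of each value. Theorem \ref{thm:large} holds under that weaker hypothesis, but sections \ref{sec:typical} and \ref{sec:variance} depend on the group.

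\begin{thebibliography}{9}

\bibitem{CS} P. Caputo and A. Sinclair, \emph{Entropy production in nonlinear recombination models}, Bernoulli 24 (2018); arXiv:1609.06897.

\bibitem{EKN} D. Ellis, G. Kalai and B. Narayanan, \emph{On symmetric intersecting families}, arXiv:1702.02607.

\bibitem{filmus} Y. Filmus, \emph{An orthogonal basis for functions over a slice of the Boolean hypercube}, Electron. J. Combin. 23 (2016), P1.23.

\bibitem{nonborda} G. Gendler, \emph{Non-Borda elections under relaxed IIA conditions}, arXiv:2408.12661.

\bibitem{blocs} G. Gendler, \emph{Condorcet cycle elections with influential voting blocs}, arXiv:2409.12340.

\bibitem{gilmer} J. Gilmer, \emph{A constant lower bound for the union-closed sets conjecture}, arXiv:2211.09055.

\bibitem{kalai} G. Kalai, \emph{A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem}, Adv. in Appl. Math. 29 (2002), 412--426.

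\bibitem{maskin} E. Maskin, \emph{Borda's rule and Arrow's independence condition}, J. Polit. Econ. 133 (2025), 385--420.

\bibitem{mcd} C. McDiarmid, \emph{On the method of bounded differences}, in Surveys in Combinatorics 1989, Cambridge University Press, 148--188.

\end{thebibliography}

\end{document}
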